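\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand\av[1]{\left<{#1}\right>}
\newcommand\E{\mathbb{E}}
\begin{document}

\title{A third universality class for fluctuations in network dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersion of the traffic at a network node grows with its average
as $\sigma\sim\av{f}^\alpha$, with $\alpha=1/2$ attributed to internal
noise and $\alpha=1$ to external driving. We prove that shortest-path
traffic on sparse random networks belongs to neither class once the
link costs fluctuate independently, however weakly. The exponent is
$\alpha=3/4$ if the degrees have a finite third moment, and
$\alpha=(\gamma-1)/(2\gamma-4)$ on scale-free networks with degree
exponent $3<\gamma<4$. It does not depend on the cost distribution, and
it is shared by every routing protocol whose mean cost is
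asymptotically optimal.
\end{abstract}

\maketitle

A network that carries traffic must cope with its fluctuations as well
as with its mean load, and much effort has gone into finding laws that
connect the two. Argollo de Menezes and Barab\'asi \cite{mb} observed
that, in systems as different as the Internet and a river basin, the
dispersion $\sigma_i$ and the time average $\av{f_i}$ of the flux at
node $i$ are related by
\begin{equation}
\sigma\sim\av{f}^{\alpha}.
\label{eq:scaling}
\end{equation}
They found $\alpha$ close to $1/2$ or $1$, and accounted for both
values with the decomposition
\begin{equation}
\sigma_i^2=a_i^2\av{f_i}+\delta^2\av{f_i}^2 ,
\label{eq:two}
\end{equation}
where the first term is internal noise and $\delta$ is the relative
dispersion of the total traffic. They left open whether internal
dynamics can produce other exponents, or whether intermediate values
are only crossovers.

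Later measurements on an Internet backbone gave exponents between
$0.71$ and $0.86$ \cite{duch}, and $0.75$ for weekly data
\cite{review}. Models of walkers and queues yield intermediate slopes
that drift with the observation window or the driving
\cite{duch,kujawski,kosmidis}, and the analytic laws of
Refs.~\cite{meloni,zhou} keep the two-term form (\ref{eq:two}). Eisler
and Kert\'esz \cite{impact} obtained true power laws by weighting each
visit to a node with a power of its degree, but their exponent is set
by the power assumed. Here we show that a universal intermediate
exponent arises with no such input in the shortest-path model of
Ref.~\cite{mb}, as soon as its links have fluctuating costs.

We use the configuration model. Each of $N$ nodes receives $k$ stubs,
with $k$ drawn independently from a distribution $p_k$, and the $\ell$
stubs are paired uniformly at random (one is added if $\ell$ is odd).
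We assume that $k\ge3$ and $\av{k^{2+\epsilon}}<\infty$ for some
$0<\epsilon\le1$, and write $\nu=\av{k(k-1)}/\av{k}$. The network stays
fixed. On each day $t$ every link draws a new independent cost $x$,
such as a delay, from a distribution on a bounded interval $[x_0,x_1]$
with $x_0>0$. We define $\lambda>0$, the link weight $w$ and the cost
$\bar x$ by
\begin{equation}
w=e^{-\lambda x},\qquad \nu\,\E w=1,\qquad \bar x=\nu\,\E[xw].
\end{equation}

A routing protocol assigns to each ordered pair of distinct nodes a
probability distribution on the self-avoiding paths between them. It
may use the whole network and all present and past costs. We call it
{\it efficient} if on each day, with probability tending to one, its
cost averaged over all pairs is at most $(1+o(1))\lambda^{-1}\ln N$. We
show below that no protocol does better, and that least-cost routing is
efficient. On day $t$ we send
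\begin{equation}
W(t)=\left\lfloor \Omega(t)\,\lambda\bar x\av{k(k-1)}N/\ln N\right\rfloor
\end{equation}
messages between independent random pairs, and $f_i(t)$ counts those
passing through node $i$. Least-cost routing with constant costs is
Model~2 of Ref.~\cite{mb}.

Suppose first that there is no external drive, so that $\Omega>0$ is
constant, and that the cost distribution is not a single point. Let
$\av{f}$ and $\sigma^2$ be the sample mean and variance of the flux,
over any fixed number $D\ge2$ of days, at a random node of degree $k$.
We let $N\to\infty$ and then $k\to\infty$ through values with $p_k>0$.
For every efficient protocol $\av{f}/k^2\to\Omega$ in probability, and
the dispersion behaves as follows, where $\Rightarrow$ denotes
convergence in distribution.

{\it The $\alpha=3/4$ networks:} If $\av{k^3}<\infty$, which includes
scale-free networks with $\gamma>4$, then
\begin{equation}
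\frac{\sigma}{\av{f}^{3/4}}\Rightarrow
2\kappa\,\Omega^{1/4}\sqrt{\frac{\chi^2_{D-1}}{D-1}} .
\label{eq:main1}
\end{equation}
The chi-square factor is the usual sampling error. With $q=\E w^2$ and
$\nu_2=\av{k(k-1)(k-2)}/\av{k}$, the amplitude is given by
\begin{equation}
\kappa^2=\frac{\nu_2\,(\nu^2q-1)}{\nu(\nu-1)(1-\nu q)} .
\label{eq:kappa}
\end{equation}
Since $w<1$ we have $\nu q<1$, and $\nu^2q-1={\rm Var}(\nu w)$. Thus
$\kappa>0$ for any cost noise.

{\it The $3/4<\alpha<1$ networks:} If $p_k$ is asymptotic to a constant
times $k^{-\gamma}$ with $3<\gamma<4$, then $\sigma/\av{f}^\alpha$
converges in distribution to a finite, strictly positive random
variable, with
\begin{equation}
\alpha=\frac{\gamma-1}{2(\gamma-2)} .
\label{eq:main2}
\end{equation}
This exponent rises from $3/4$ at $\gamma=4$ to $1$ at $\gamma=3$.

Both results come from one formula for the load $B_i(t)$, the
probability that a message passes through node $i$. For a stub $a$ let
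$a^*$ be its partner and $w_a$ the weight of their link, and set
\begin{equation}
\xi^{(1)}_a=\nu w_a,\qquad
\xi^{(r+1)}_a=w_a\sum_{a'}\xi^{(r)}_{a'},
\label{eq:rec}
\end{equation}
where $a'$ runs over the other stubs at the node of $a^*$. As
$N\to\infty$ the neighborhood of a random node converges to a tree in
which each link leads to a node with $K$ further stubs, where $K=k-1$
with probability $kp_k/\av{k}$ \cite{vdh}. On this tree $\xi^{(r)}$ is
a martingale of mean one. For $1<p\le2$ it is bounded in $L^p$ whenever
$\E K^p<\infty$, because $\nu\E w^p<1$ \cite{liu}, and this applies to
$p=1+\epsilon$. Its limit $\xi$ is almost surely positive, since
$P(\xi=0)$ is a fixed point below $1$ of the generating function of
$K\ge2$. We shall prove that for every efficient protocol, at a random
node of degree $k$ and jointly for $t=1,\dots,D$,
\begin{equation}
\lambda\bar x\av{k(k-1)}\frac{N B_i(t)}{\ln N}\Rightarrow
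L(t)=\sum_{a\ne b}\xi_a(t)\,\xi_b(t).
\label{eq:load}
\end{equation}
The sum is over ordered pairs of the node's $k$ stubs. Their subtrees
are independent and keep their shape from day to day, while their costs
are renewed.

Aldous and Bhamidi \cite{ab} proved a product formula of this kind for
shortest paths in one realization of the complete graph with
exponential lengths, and predicted heuristically its analog for the
configuration model. Our proof takes a different route, based on the
principle that Gibbs measures maximize entropy minus cost \cite{parry}.
An efficient protocol has so little slack that it must make its local
choices with Gibbs probabilities. In the proof we consider one day and
condition on the degrees, whose empirical moments converge up to order
$2+\epsilon$. Estimates on the network hold with probability tending to
one, and $c$, $C$ are positive constants that may change from line to
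line.

{\it Sparsity and expansion:} For every $0<\eta<1$ there is $\eta'>0$
such that (S) every subgraph with $s\le\eta'N$ nodes has at most
$(1+\eta)s$ links, and (X) every set of between $\eta N$ and
$(1-\eta)N$ nodes is joined to its complement by at least $\eta'N$
links. Both follow from first-moment counts of a standard kind.

A minimal subgraph violating (S) has $s+j$ links, where
$j=\lfloor\eta s\rfloor+1\le2s$, and uses at least two stubs at each
node. Since $\binom kd\le k^2k^{d-2}/(d-2)!$, its stubs can be chosen on
a node set $U$ in at most $V_U^{2j}\prod_{i\in U}k_i^2/(2j)!$ ways. Here
$V_U=\sum_{i\in U}k_i\le Cs(N/s)^{1/(2+\epsilon)}$ by H\"older's
inequality. The stubs are paired among themselves with probability at
most $(Cs/N)^{s+j}$, and $\sum_U\prod_{i\in U}k_i^2\le(CN/s)^s$. The
expected number of these subgraphs is therefore at most
\[
C^s(s/N)^{j\epsilon/(2+\epsilon)}\le
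\big[C(s/N)^{\eta\epsilon/3}\big]^s ,
\]
whose sum over $s\le\eta'N$ tends to zero for small $\eta'$.

For (X), the number of node sets holding $\beta\ell$ stubs is at most
$z^{-\beta\ell}\prod_i(1+z^{k_i})\le z^{-\beta\ell}(1+z^3)^{\ell/3}$.
For $z^3=\beta/(1-\beta)$ this equals $e^{\ell H/3}$, with
$H=-\beta\ln\beta-(1-\beta)\ln(1-\beta)$. By Stirling's formula, fewer
than $\eta'N$ links leave a given such set with probability at most
$e^{-\ell(H/2-\eta'')}$, where $\eta''\to0$ with $\eta'$. As $H$ is
bounded away from zero, a union bound gives (X).

By (S) with $\eta=1/4$ and $k\ge3$, a ball grows by a factor of at
least $6/5$ per step until it holds $\eta'N$ nodes. By (X) it then
exceeds $N/2$ nodes in a bounded number of steps, since $o(N)$ nodes
hold only $o(N)$ stubs. Hence the network is connected, with diameter
$O(\ln N)$. Bhamidi, van der Hofstad and Hooghiemstra \cite{bhh} proved
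that if the costs have a density, the least cost between two random
nodes, divided by $\ln N$, tends to $1/\lambda$ in probability. Adding
an arbitrarily small uniform variable to each cost extends the upper
bound to every cost distribution, and the diameter controls the
exceptional pairs. So least-cost routing is efficient, however ties are
broken.

{\it The paths in use:} Let $w(\pi)$ be the product of the weights
along a self-avoiding path $\pi$. Summing over its nodes and stubs, we
find for paths with $n\le C\ln N$ links
\begin{equation}
\E\sum_{|\pi|=n}w(\pi)\le
\frac{\ell^2\,[\sum_ik_i(k_i-1)]^{n-1}}{\nu^n(\ell-2n)^n}=N^{1+o(1)} .
\label{eq:first}
\end{equation}
Hence at most $N^{2-\eta+o(1)}$ paths cost less than
$(1-\eta)\lambda^{-1}\ln N$. A message uses a given path with
probability at most $1/[N(N-1)]$, so no protocol has mean cost below
$(1-o(1))\lambda^{-1}\ln N$. For an efficient protocol it follows that
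the cost of a message, divided by $\lambda^{-1}\ln N$, tends to $1$ in
$L^1$.

We may therefore discard all paths whose cost is not
$(1+o(1))\lambda^{-1}\ln N$ and renormalize. As $x\ge x_0$, this changes
the loads by $o(\ln N)$ in total, which does not affect
(\ref{eq:load}). We also reverse each path with probability $1/2$. The
resulting distribution $\mu$ is supported on paths with
\begin{equation}
\mu(\pi)\le\frac{2}{N^2},\quad w(\pi)=N^{-1+o(1)},\quad
c\le\frac{n}{\ln N}\le C .
\label{eq:mu}
\end{equation}
A path makes a {\it turn} $(a,b)$ when it enters a node by stub $a$ and
leaves by stub $b$. Let $m$ be the mean number of turns, and let
$m\Phi(a,b)$ be the $\mu$-probability of making the turn $(a,b)$. Then
$\Phi$ is a symmetric probability distribution on turns, and
$B_i=m\phi_i$, where $\phi_i$ is its mass at node $i$.

The surroundings of a typical turn are described by the {\it spine
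tree}. This is a doubly infinite path whose nodes have degree
distribution $k(k-1)p_k/\av{k(k-1)}$ and whose cost distribution is
reweighted by $\nu w$, with ordinary subtrees on all other stubs. We
write $\E^*$ for averages at a turn of the spine. By the standard change
of measure \cite{lyons}, the subtree behind a spine stub is an ordinary
subtree reweighted by $\xi$. So here too the $\xi^{(r)}$ have finite
positive limits. Let $g$ be a function of a turn and of its
neighborhood of fixed radius $r$, with $|g|\le C\ln V$, where $V$ is the
number of stubs in that neighborhood. We claim that
\begin{equation}
\sum_{a,b}\Phi(a,b)\,g(a,b)\to\E^*g .
\label{eq:typical}
\end{equation}

Call a path atypical if the average of $g$ over its turns differs from
$\E^*g$ by more than $\eta$. Restricting the sum (\ref{eq:first}) to
atypical paths multiplies the bound by the probability that a planted
path is self-avoiding and atypical. To plant a path, draw its inner
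nodes independently with probability proportional to $k_i(k_i-1)$ and
its ends proportional to $k_i$, choose its stubs uniformly, reweight its
costs by $\nu w$, and pair the other stubs at random. Explore its
$r$-neighborhood by drawing partner stubs with replacement. Unless some
node is drawn twice, this produces a piece of the spine tree built from
the empirical degrees.

The degrees on the path have a bounded moment of order $\epsilon$, so
with probability $1-N^{-c}$ they are all below $N^{\epsilon/20}$. By
Markov's inequality there are then fewer than $N^{3\epsilon/20}$ draws,
again with probability $1-N^{-c}$. Each draw hits a given node with
probability $O(k_{\max}^2/N)=O(N^{-\epsilon/3})$, so a repeated node has
probability at most $N^{-c}$.

On the tree, the conditional mean of $V$ given the spine is at most $C$
times the sum of the nearby spine degrees. Hence $\E V^\epsilon\le C$,
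and $g$ has a bounded exponential moment. Its mean tends to $\E^*g$,
except at $O(r)$ turns near the ends, and its values at turns more than
$2r+1$ steps apart are independent. Chernoff's bound, applied to each
residue class modulo $2r+2$, shows that the path is atypical with
probability at most $e^{-cn}\le N^{-c}$. Atypical paths thus have total
weight at most $N^{1-c}$, and by (\ref{eq:mu}) they have
$\mu$-probability at most $N^{-c}$. Since $|g|\le C\ln\ell$, this proves
(\ref{eq:typical}). Taking for $g$ the cost of the outgoing link gives
\begin{equation}
m=(1+o(1))\frac{\ln N}{\lambda\bar x}.
\label{eq:m}
\end{equation}

{\it Entropy fixes the turns:} Put $\Phi(a)=\sum_b\Phi(a,b)$, and let
$R(\pi)$ be the product of $\Phi(a,b)/\Phi(a)$ over the turns of $\pi$.
For a given first stub and length these products sum to at most one, so
$\sum_\pi R(\pi)\le C\ell\ln N$ on the support of $\mu$. Jensen's
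inequality gives $\sum_\pi\mu\ln(R/\mu)\le(1+o(1))\ln N$. Using
$\mu\le2/N^2$ and (\ref{eq:m}), we obtain
\begin{equation}
-\sum_{a,b}\Phi(a,b)\ln\frac{\Phi(a,b)}{\Phi(a)}\ge\lambda\bar x-o(1).
\label{eq:entropy}
\end{equation}

Now let $h_a=\xi_a^{(r)}$, computed from (\ref{eq:rec}) in the finite
network, and let $S_a$ be the sum of $h_b$ over the other stubs at the
node of $a$. We apply (\ref{eq:typical}) to $g=\ln(S_a/h_b)$. We have
$w_aS_a=\xi^{(r+1)}_{a^*}$, and both $a^*$ and $b$ are spine stubs, so
\[
\E^*g=\lambda\bar x+e_{r+1}-e_r,\qquad
e_r=\E[\xi^{(r)}\ln\xi^{(r)}].
\]
Subtracting (\ref{eq:entropy}) bounds a relative entropy:
\begin{equation}
\sum_{a,b}\Phi(a,b)\ln\frac{\Phi(a,b)}{\Phi(a)h_b/S_a}
\le e_{r+1}-e_r+o(1).
\label{eq:kl}
\end{equation}

The $e_r$ converge, by the $L^p$ bound. We let $r\to\infty$ so slowly
with $N$ that the right side of (\ref{eq:kl}) is $o(1)$. We also require
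that the joint distribution of $k_i,h_a,S_a,h_{a^*},S_{a^*}$ at a node,
chosen either uniformly or according to $\Phi$, tends to its $r=\infty$
form on the corresponding tree. These limits are finite and positive,
and under both choices
\begin{equation}
\frac{h_aS_a}{h_{a^*}S_{a^*}}
=\frac{\xi^{(r)}_a\,\xi^{(r+1)}_{a^*}}{\xi^{(r+1)}_a\,\xi^{(r)}_{a^*}}\to1
\label{eq:ratio}
\end{equation}
in probability. By passing to subsequences we may treat the convergence
of these distributions, and (S) and (X), as deterministic facts.

With $u_a=\Phi(a)/(h_aS_a)$, Pinsker's inequality turns (\ref{eq:kl})
into $\sum|\Phi(a,b)-u_ah_ah_b|=o(1)$. The symmetry of $\Phi$ then gives
$\sum h_ah_b|u_a-u_b|=o(1)$. Let $u_i$ be the $h$-weighted mean of the
$u_a$ at node $i$. Since $S_a|u_a-u_i|\le\sum_bh_b|u_a-u_b|$, we
conclude that
\begin{equation}
\sum_i\sum_{a\ne b\in i}|\Phi(a,b)-u_ih_ah_b|=o(1).
\label{eq:turns}
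\end{equation}
Thus $\sum_i|\phi_i-u_iQ_i|=o(1)$, where $Q_i=\sum_{a\ne b\in i}h_ah_b$
converges in distribution to $L$ at a uniform node.

Define the flow $y_a=y_{a^*}$ as the $\mu$-probability of crossing the
link of $a$ in a given direction, divided by $m$. The differences
$y_a-\Phi(a)$ are nonnegative and sum to $1/m$, so
\begin{equation}
\sum_i\sum_{a\in i}|y_a-u_ih_aS_a|=o(1).
\label{eq:links}
\end{equation}
By (\ref{eq:ratio}) and (\ref{eq:links}), $u_i/u_j\to1$ across all links
$ij$ except a set carrying total flow $o(1)$. It remains to show that
$Nu_i$ is the same throughout the network.

{\it The flow does not condense:} Take any sequence $M_N\to\infty$, and
choose $\ln\tau$ uniformly in $[\ln M_N-1,\ln M_N]$. A link $ij$ leaves
the set $A=\{i:Nu_i>\tau\}$ with probability at most $|\ln(u_i/u_j)|$.
So for some $\tau$ the links leaving $A$ carry flow $o(1)$. Since
$\sum_iu_iQ_i=1+o(1)$, we have $\sum_{i\in A}Q_i=o(N)$, and $L>0$ then
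implies $|A|=o(N)$.

For each $z>0$ we apply (S) to the links inside $A$ with flow above $z$
and to the nodes they touch. Integrating over $z$ shows that the total
flow on links inside $A$ is at most
$(1+o(1))\sum_{i\in A}\max_{a\in i}y_a$. Hence
\[
\sum_{i\in A}\Big(\sum_{a\in i}y_a-2\max_{a\in i}y_a\Big)\le o(1).
\]
By (\ref{eq:turns}) and (\ref{eq:links}) this reads
$\sum_{i\in A}\phi_i\zeta_i=o(1)$, where
$\zeta_i=1-2\max_{a\in i}h_aS_a/Q_i$. But $\zeta_i$ is the share of
$Q_i$ coming from turns that avoid the maximizing stub. Because $k\ge3$
and $\xi>0$, its limit under $\Phi$ is strictly positive. Therefore
$\sum_{i\in A}\phi_i=o(1)$. As $M_N$ was arbitrary, $Nu_i$ is tight
under $\Phi$.

{\it The flow is uniform:} At a uniform node $Nu_i$ is also tight,
because $\sum_iu_iQ_i=1+o(1)$ and $L>0$. Equation (\ref{eq:links}),
applied to both ends of a link, and (\ref{eq:ratio}) show that
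$Nu_i-Nu_j\to0$ in probability across a uniform link. Pass to a
subsequence along which the distribution of $Nu_i$ converges. If the
limit were not a single point, we could choose a level $z$ that is not
an atom and has positive mass on both sides. Only $o(N)$ links would
leave $\{i:Nu_i>z\}$, contradicting (X). So $Nu_i$ tends to a constant
$u$.

For any $M>u$ that is not an atom of $L$, the nodes with $Q_i\le M$ and
$Nu_i\le M$ have $\Phi$-mass tending to $u\,\E[L;L\le M]$. By tightness
under $\Phi$, this approaches $1$ as $M\to\infty$. Hence
$u=1/\E L=1/\av{k(k-1)}$ along every subsequence, and
\[
\av{k(k-1)}N\phi_i-Q_i\to0
\]
in probability at a uniform node. This holds on each of the $D$ days,
and the $Q_i(t)$ converge jointly to the $L(t)$. With (\ref{eq:m}), the
proof of (\ref{eq:load}) is complete.

{\it Origin of the exponents:} Given the loads, $f_i(t)$ is binomial, so
in the limit it is Poisson with mean $\Omega(t)L(t)$. Write
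\[
\sum_{a=1}^k\xi_a(t)=k+\Delta_kY_k(t),
\]
with $\Delta_k=k^{1/2}$ if $\av{k^3}<\infty$, and
$\Delta_k=k^{1/\theta}$, $\theta=\gamma-2$, if $3<\gamma<4$. We show next
that the vector $Y_k$ has a limit $Y$. The load $L$ is the square of
this sum minus $\sum_a\xi_a^2$. In probability, the latter is $O(k)$ in
the first case and $O(k^{2/p})$ for every $1<p<\theta$ in the second,
while the Poisson noise is $O(k)$. For constant $\Omega$ we thus have
\begin{equation}
f(t)=\Omega k^2+2\Omega k\Delta_kY_k(t)+o(k\Delta_k).
\label{eq:expand}
\end{equation}

If $\av{k^3}<\infty$, then $\E\xi^2<\infty$ and $Y$ is Gaussian. The
recursion $\xi=w\sum_{a'=1}^K\xi_{a'}$, with the same $K$ on all days,
gives
\begin{align*}
\E\xi^2&=q\,(\nu\E\xi^2+\nu_2),\\
\E\xi(1)\xi(2)&=\nu^{-2}\,(\nu\E\xi(1)\xi(2)+\nu_2).
\end{align*}
Solving, we find $\E\xi^2-\E\xi(1)\xi(2)=\kappa^2$, as in
(\ref{eq:kappa}). So $Y(t)$ is a term common to all days plus
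independent Gaussians of variance $\kappa^2$, and (\ref{eq:expand})
gives (\ref{eq:main1}). In words, the load counts pairs of links and
grows as $k^2$, but it is controlled by only $k$ independent variables
and fluctuates as $k^{3/2}$. The same powers appear in
Ref.~\cite{impact} if the impact is assumed to be linear in $k$. Here
the routing produces them.

If $3<\gamma<4$, the tail of $K$ has index $\theta\in(1,2)$, so that
$\E(1-v)^K=1-\nu v+(c_0+o(1))v^\theta$ as $v\downarrow0$, with $c_0>0$
\cite{bgt}. For $z\in[0,\infty)^D$ let $|z|=\sum_tz_t$ and
\[
\rho(z)=\E e^{-z\cdot\xi}-1+|z| ,
\]
which lies between $0$ and $C|z|^p$ for $1<p<\theta$. With products of
vectors taken day by day, the recursion for $\xi$ gives, as $z\to0$,
\[
\rho(z)=\nu\E\rho(zw)+(c_0+o(1))\,\E|zw|^\theta .
\]
We iterate this relation. The arguments only shrink, and the remainder
after $n$ steps is $O((\nu\E w^p)^n)\to0$. Hence
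$\rho(z)=(1+o(1))\Psi(z)$, where
\[
\Psi(z)=c_0\sum_{n\ge1}\nu^{n-1}\,\E|z\,w_1\cdots w_n|^\theta
\]
and the $w_j$ are independent weight vectors. The series converges since
$\nu\E w^\theta<1$. It follows that $\E e^{-z\cdot Y_k}\to e^{\Psi(z)}$.
By the continuity theorem \cite{mgf}, $Y$ is the $\theta$-stable vector
whose jumps point along the vectors $w_1\cdots w_n$. As
$w_1(1)\ne w_1(2)$ with positive probability, $Y(1)-Y(2)$ is a
nondegenerate stable variable, and so is almost surely nonzero. By
(\ref{eq:expand}), $\sigma/k^{1+1/\theta}$ has a finite positive limit
in distribution. Thus $2\alpha=1+1/\theta$, which is (\ref{eq:main2}).

We can now restore the external drive. Let the $\Omega(t)$ be
independent of each other and of everything else, with a common
distribution of mean $\bar\Omega$ and relative dispersion $\delta$.
Assume $\av{k^3}<\infty$, and let $D\to\infty$ after $N\to\infty$. Time
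averages then become averages over the costs and the drive on a fixed
tree. If $\bar L$ and $v_L$ are the mean and variance of $L$ on that
tree, then $\av{f}=\bar\Omega\bar L$ and
$\sigma^2=\av{f}+(1+\delta^2)\bar\Omega^2v_L+\delta^2\av{f}^2$. On a
fixed tree the $\xi_a$ are independent, with means $\bar\xi_a$ and
variances $v_a$, so
\[
v_L=4\sum_av_a\Big(\sum_{b\ne a}\bar\xi_b\Big)^2+2\sum_{a\ne b}v_av_b .
\]
Since $\E\bar\xi_a=1$ and $\E v_a=\kappa^2$, the law of large numbers
gives $\bar L/k^2\to1$ and $v_L/k^3\to4\kappa^2$. In place of
(\ref{eq:two}) we obtain
\begin{equation}
\sigma_i^2=\av{f_i}+\Lambda_i\av{f_i}^{3/2}+\delta^2\av{f_i}^2 ,
\label{eq:three}
\end{equation}
where $\Lambda_i\to4\kappa^2(1+\delta^2)\bar\Omega^{1/2}$ in probability
as $k_i\to\infty$. For constant costs the middle term vanishes, and we
recover (\ref{eq:two}) with $a_i=1$. Otherwise, for a weak drive, it
dominates at large degrees in the range
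$1/(\kappa^2\bar\Omega)\ll k\ll\kappa^2/\delta^2$.

These results show that the exponent $1/2$ of shortest-path traffic is
unstable. The link costs carry no common signal and the number of
messages can be held fixed, yet any cost noise moves the large nodes to
a different exponent. That exponent is not a crossover, since for
$\delta=0$ it holds to arbitrarily large flux. It also survives heavy
traffic. In (\ref{eq:two}), adding messages at fixed $\delta>0$
eventually drives every node to $\alpha=1$, whereas in (\ref{eq:three})
the threshold $k\sim\kappa^2/\delta^2$ does not depend on their number.
Finally, since (\ref{eq:load}) holds for all efficient protocols,
splitting traffic over many paths or remembering past costs can remove
the new term only by giving up efficiency.

Our proofs take $N\to\infty$ before $k\to\infty$, and give no estimate
of how large a network must be. They do not cover $\gamma\le3$, where
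$\nu$ diverges, or costs that respond to the traffic itself. The
agreement of $3/4$ with the backbone data \cite{duch,review} is
therefore suggestive, but it is not a test. The approach of
(\ref{eq:main2}) to $1$ as $\gamma\to3$ raises the question of whether,
on the most heterogeneous networks, local noise alone imitates an
external drive.

\end{document}
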